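# On the Quantum Groups with a Bicovariant Calculus of Classical Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which quantum groups carry a bicovariant differential calculus with as many left-invariant 1-forms as the classical group. We consider formal quantizations of an arbitrary Lie group, with no assumption on the Poisson structure or on the classical limit of the calculus. Such a calculus is shown to split into blocks of the type found on $GL_q(N)$, blocks of the type found on $IGL_q(N)$, and a remainder on which the square of the braiding is unipotent. The Lie algebra splits in the same way. The linear and the inhomogeneous linear groups are therefore the only possible sources of a parameter $q$ in the spectrum of the braiding.

We then settle the existence problem for the main families of groups. A quantization of a semisimple group, or of an inhomogeneous group $L\ltimes\mathbb C^N$ with $L$ irreducible and different from $GL(N)$, has a calculus of classical dimension if and only if it is a Drinfeld twist. In four dimensions, a quantum Poincaré group that is not a twist needs at least fifteen 1-forms, and this bound is attained. For reductive Lie bialgebras we give a necessary and sufficient condition.

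## Introduction

On a Lie group of dimension $n$ there are $n$ left-invariant 1-forms. On a quantum group, a bicovariant calculus in the sense of Woronowicz [W] usually has more. This is a basic difficulty for gauge and gravity theories built on quantum groups, because each 1-form becomes a gauge field.

Three important families have the right number of forms. The first is $GL_q(N)$. The second is $IGL_q(N)$, treated in Chapter 3 of Aschieri's thesis [A]. The third consists of twists of classical groups [C, MO, ADMW]. In Chapter 4 of [A] the projection method that works for $IGL_q(N)$ is applied to the inhomogeneous orthogonal and symplectic groups, and it gives a deformation of the classical calculus only for twists. One would like to know whether another deformation, another method or another group can do better.

The known negative results concern particular groups. The calculi on the standard deformations of simple groups are classified in [SS, BS, M]. At first order in the deformation parameter, Arutyunov and Medvedev [AM] studied $GL(N)$, and Beggs and Majid [BM] proved a no-go theorem for the standard Poisson structures on simple groups. Majid and Tao [MT] expressed the first-order problem on a general Poisson–Lie group in terms of pre-Lie products. On the $\kappa$-Poincaré group a calculus with fifteen 1-forms was found in [KMS].

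Here we treat all Lie groups and all their formal quantizations, to all orders. Our main result is the following (Theorems 3.1.2 and 3.1.3). *If a quantum group has a bicovariant calculus of classical dimension, then its Lie algebra, for generic value of the deformation parameter, is a direct sum*
$$
\mathfrak{gl}(N_1)\oplus\dots\oplus\mathfrak{gl}(N_a)\;\oplus\;\mathfrak{igl}(M_1)\oplus\dots\oplus\mathfrak{igl}(M_b)\;\oplus\;\mathfrak g' ,
$$
*and the space of 1-forms splits accordingly. On each of the first $a+b$ summands the braiding $\Lambda$ is conjugate to a product $\hat R\otimes\hat R^{-1}$ of Hecke matrices. Between different summands $\Lambda^2=1$, and on the last summand $\Lambda^2$ is unipotent.*

For the groups of most physical interest we obtain complete answers.

- For semisimple groups, and for every irreducible inhomogeneous group other than $IGL(N)$, only twists have a calculus of classical dimension (Theorem 4.1.1). This covers the Euclidean and Poincaré groups in dimension $N\ge3$, and $ISp(N)$, with or without dilatations.
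- Every other deformation of the four-dimensional Poincaré group needs at least five extra 1-forms (Theorem 4.2.1).
- For a reductive group, each $q$-deformed simple factor must be of type $A$ and must have a central direction of its own (Theorem 3.2.1).

In Chapter 1 we recall the results of Etingof and Kazhdan that we use. In Chapter 2 we show that a calculus of classical dimension makes the classical double act on an affine space with an open orbit. The description of calculi by modules over the quantum double is due to Bonechi et al. [BG] and to Majid [M], and the first-order form of our affine structures is found in [BM, MT]. Chapters 3 and 4 contain the classification. Two technical lemmas are proved in the Appendix.

All our results concern formal deformations. We do not classify the unipotent remainder for a general Lie algebra; Note 3.1.1 explains why a list cannot be expected.

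## 1. Quantum Groups and their Doubles

We write $\mathcal O=\mathbb C[[h]]$, and $K$ for the algebraic closure of $\mathbb C((h))$. Tensor products and enveloping algebras over $\mathcal O$ are $h$-adically completed. A subscript $K$ denotes extension of scalars. A submodule is *saturated* if the quotient has no torsion.

### 1.1 Quantum Lie algebras

By a *quantum group* we mean a topologically free Hopf algebra $U$ over $\mathcal O$ with $U/hU=U(\mathfrak g_0)$, where $\mathfrak g_0$ is a complex Lie algebra of finite dimension $n$. The coproduct, counit and antipode are $\Delta,\varepsilon,\kappa$. The algebra of functions is the dual of $U$.

**Definition.** A *quantum Lie algebra* of $U$ is a saturated submodule $T\subset\ker\varepsilon$, with a finite basis $\chi_i$, such that

1. $\Delta\chi_i=\chi_j\otimes f^j{}_i+1\otimes\chi_i$ for some $f^j{}_i\in U$;
2. $\mathrm{ad}_\psi\chi_i\equiv\kappa(\psi_1)\chi_i\psi_2=M_i{}^j(\psi)\chi_j$ for all $\psi\in U$, with $M_i{}^j(\psi)\in\mathcal O$;
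3. $T$ generates $U$, in the sense that no proper closed saturated submodule of $U$ contains $1$ and all products of the $\chi_i$.

These are the conditions of [A, Section 2.3], with division by $h$ and limits allowed in the third. They define a bicovariant calculus with $da=(\chi_i*a)\,\omega^i$ and braiding $\Lambda^{ij}{}_{kl}=f^i{}_l(M_k{}^j)$. The rank of $T$ is the *dimension* of the calculus, and it is called *classical* if it equals $n$. We do not require the $\chi_i$ to reduce to a basis of $\mathfrak g_0$.

A *Yetter–Drinfeld module* is a left $U$-module with a right coaction $w\mapsto w_0\otimes w_1$ such that
$$
(\psi_2w)_0\otimes(\psi_2w)_1\psi_1=\psi_1w_0\otimes\psi_2w_1 .\tag{1.1}
$$
One example is $U$ itself, with coaction $\Delta$ and action $\psi\cdot w=\psi_2w\kappa^{-1}(\psi_1)$. Since $\mathrm{ad}_\psi w=\kappa(\psi)\cdot w$, conditions 1 and 2 say that $\mathcal O1\oplus T$ is a Yetter–Drinfeld submodule of $U$. If $\tau$ is a $U$-invariant functional on a Yetter–Drinfeld module $W$, then (1.1) shows that $w\mapsto\tau(w_0)w_1$ is a morphism $W\to U$.

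### 1.2 The double

We use two results of Etingof and Kazhdan.

**i)** Every quantum group $U$ is the quantization of a Lie bialgebra $(\mathfrak g,\delta)$ over $\mathcal O$, free of rank $n$, with $\mathfrak g/h\mathfrak g=\mathfrak g_0$. The quantization depends only on the bracket and on $h\delta$ [EK1, EK2].

Let $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ be the double, with its invariant form $\langle\ ,\ \rangle$. Let $e_i$, $e^i$ be dual bases, and put $t=\sum_i(e_i\otimes e^i+e^i\otimes e_i)$.

**ii)** There is an element $J\in U(\mathfrak d)^{\otimes2}$, equal to $1$ modulo $h$, that twists the Drinfeld associator $\Phi(ht_{12},ht_{23})$ to $1$. The algebra $D=U(\mathfrak d)$, with
$$
\Delta=J^{-1}\Delta_0J,\qquad \mathcal R=J_{21}^{-1}e^{ht/2}J=1+h\sum_ie_i\otimes e^i+O(h^2),\tag{1.2}
$$
is the quantum double of $U$. Here $\Delta_0$ is the usual coproduct. The inclusion $U\subset D$ reduces modulo $h$ to the natural one, and $\mathcal R\in U\otimes D$ [EK1, Sections 3 and 4].

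By the definition of the quantum double, a $\mathfrak d$-module that is free of finite rank is the same thing as a Yetter–Drinfeld module, free of finite rank, whose coaction is trivial modulo $h$. The coaction is $w\mapsto\mathcal R_{21}(w\otimes1)$.

The next lemma is proved in Appendix A.

**Lemma 1.2.1.** *A vector of a topologically free $\mathfrak d$-module is $U$-invariant if and only if it is $\mathfrak g$-invariant. For two such vectors, $J(v\otimes v')=v\otimes v'$.*

A *Manin pair* $(\mathfrak d,\mathfrak g)$ is a Lie algebra with a nondegenerate invariant symmetric form, together with a Lagrangian subalgebra. We recall some standard facts. In the double of a Lie bialgebra, the Lagrangian complements of $\mathfrak g$ are the graphs of the elements $r\in\wedge^2\mathfrak g$. With a suitable sign convention, the graph is $\mathfrak g$-stable exactly when $\delta=\partial r$. In that case the bracket of two elements of the graph lies in $\mathfrak g$, and is given by the Schouten bracket $[\![r,r]\!]\in(\wedge^3\mathfrak g)^{\mathfrak g}$. Hence $\mathfrak g$ is triangular if and only if it has a complement in $\mathfrak d$ that is a Lagrangian ideal.

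**Note 1.2.1.** In the usual examples $\mathfrak g=\mathfrak g_0[[h]]$ as a Lie algebra. In general $\mathfrak g_K$ can be a nontrivial deformation of $\mathfrak g_0$, as the de Sitter algebra is of the Poincaré algebra. We allow this.

## 2. Differential Calculus from the Classical Double

In this chapter we translate a calculus into a representation of $\mathfrak d$. We then find the quadratic identity that holds when the dimension is classical. The flip of two tensor factors is denoted by $P$.

### 2.1 The module of 1-forms

**Theorem 2.1.1.** *(a) Let $T$ be a quantum Lie algebra of $U$, and let $V=T_K^*$ be the space of left-invariant 1-forms. Then $V$ is a submodule of a $\mathfrak d_K$-module $E=K\tau\oplus V$ with trivial quotient, and the stabilizer of $\tau$ is $\mathfrak g_K$. After adjoining a root of $h$, the braiding on $V\otimes V$ is*
$$
\Lambda=J^{-1}\,Pe^{-ht/2}\,J .\tag{2.1}
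$$
*In particular $\dim T\ge n$.*

*(b) Conversely, let $E$ be a $\mathfrak d$-module, free of finite rank. Suppose it has a $\mathfrak g$-invariant vector $\tau$, and a $\mathfrak d$-invariant functional equal to $1$ on $\tau$. If the stabilizer of $\tau$ modulo $h$ is $\mathfrak g_0$, then $U$ has a quantum Lie algebra of dimension at most $\operatorname{rank}E-1$.*

*Proof.* We prove (a) in four steps.

*The lattice.* Modulo $h$, the module $\mathcal O1\oplus T$ is a subspace of $U(\mathfrak g_0)$. Choose a basis $\{w_i\}$, consisting of $1$ and elements of $T$, that is adapted modulo $h$ to the Poincaré–Birkhoff–Witt filtration. Let $k_i$ be the degree of $w_i$. Modulo $h$, the action of $U$ preserves the filtration, and $w\mapsto\Delta w-w\otimes1$ lowers it in the first factor.

Take $m>\max k_i$ and adjoin $h'=h^{1/m}$. The elements $h'^{k_i}w_i$ then span a Yetter–Drinfeld module $W$ whose coaction is trivial modulo $h'$. With respect to the parameter $h'$, the quantum group is the quantization of $(\mathfrak g,(h/h')\delta)$. This replaces $\mathfrak g^*$ by $(h/h')\mathfrak g^*$, and changes neither $\mathfrak d_K$ nor $ht$. We may therefore rename $h'$ as $h$, and $W$ is a $D$-module.

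*The module $E$.* Let $E=W^*$, with $(xv)(w)=v(\kappa(x)w)$. Let $V$ be the annihilator of the invariant vector $1\in W$, and let $\tau$ be the restriction of the counit. The vector $\tau$ is $U$-invariant, hence $\mathfrak g$-invariant by Lemma 1.2.1. Since $(\mathrm{id}\otimes\kappa)\mathcal R^{-1}=\mathcal R$, for every $w\in W$ we have
$$
(\mathrm{id}\otimes w)\big(\mathcal R^{-1}(1\otimes\tau)\big)=\tau(w_0)w_1=w .\tag{2.2}
$$

*The braiding.* The transpose of $\Lambda$ sends $\chi_k\otimes\chi_l$ to $\chi_i\otimes\kappa(f^i{}_l)\cdot\chi_k$. Because $(\kappa\otimes\mathrm{id})\mathcal R=\mathcal R^{-1}$, this is the operator $P\mathcal R^{-1}$ on $(W/\mathcal O1)^{\otimes2}$. Transposing and using $(\kappa\otimes\kappa)\mathcal R=\mathcal R$ gives $\Lambda=\mathcal R^{-1}P$ on $V\otimes V$. By (1.2) this is (2.1).

*The stabilizer.* Let $\mathfrak c\supset\mathfrak g$ be the stabilizer of $\tau$ in $\mathfrak d$. It is saturated, of some corank $s\le n$. Let $Y=D/D\mathfrak c$, with generator $1_Y$. By Lemma 1.2.1, $\Delta(x)(1_Y\otimes1_Y)=0$ for $x\in\mathfrak c$. So $Y$ is a quotient coalgebra of $D$, and $Y^*$ is an algebra that reduces modulo $h$ to $\mathbb C[[u_1,\dots,u_s]]$. The map
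$$
\varphi:Y^*\to U,\qquad \varphi(\xi)=(\mathrm{id}\otimes\xi)\big(\mathcal R^{-1}(1\otimes1_Y)\big)
$$
is an algebra homomorphism, since $(\mathrm{id}\otimes\Delta)\mathcal R^{-1}=\mathcal R_{12}^{-1}\mathcal R_{13}^{-1}$. Its image contains $W$, by (2.2) and the module map $1_Y\mapsto\tau$.

Lift the $u_i$ to $Y^*$ so that $u_i(1_Y)=0$. By (1.2), $\varphi(u_i)=hy_i$, where $y_1,\dots,y_s$ reduce to independent elements of $\mathfrak g_0$. Let $S$ be the closed span of the ordered monomials in the $y_i$. It is saturated, by the Poincaré–Birkhoff–Witt theorem. For every $k$ we have, in terms of ordered monomials,
$$
Y^*=\sum_{|\alpha|<k}\mathcal O\,u^\alpha+\sum_{|\alpha|=k}u^\alpha Y^*+h^kY^* .
$$
Hence $\varphi(Y^*)\subset S+h^kU$ for all $k$, and so $\varphi(Y^*)\subset S$. Being saturated, $S$ contains all products of the $\chi_i$. Condition 3 gives $S=U$. Therefore $s=n$ and $\mathfrak c=\mathfrak g$. Finally, $x\mapsto x\tau$ embeds $\mathfrak d/\mathfrak g$ in $V$, so $\dim T\ge n$.

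For (b), let $W$ be the $D$-module whose dual is $E$. The left side of (2.2) defines a Yetter–Drinfeld morphism $W\to U$ whose image contains $1$. The saturation of the image is $\mathcal O1\oplus T$, where $T$ satisfies conditions 1 and 2. If $\tau(w)=0$, the image of $w$ is $-h\sum_i(e^i\tau)(w)\,e_i+O(h^2)$. By hypothesis these leading terms span $\mathfrak g_0$, so condition 3 holds too. $\square$

### 2.2 Affine structures. The examples of $GL(N)$ and $IGL(N)$

**Definition.** An *affine structure* on a Manin pair $(\mathfrak d,\mathfrak g)$ over a field is a $\mathfrak d$-module $E$, a submodule $V$ with one-dimensional trivial quotient, and a vector $\tau\notin V$, such that $x\mapsto x\tau$ induces an isomorphism $\mathfrak d/\mathfrak g\to V$.

In other words, $\mathfrak d$ acts on the affine space $\tau+V$, the orbit of $\tau$ is open, and the stabilizer is $\mathfrak g$. Transposition gives an isomorphism of $\mathfrak g$-modules
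$$
\mu:V^*\to\mathfrak g,\qquad \langle\mu(\xi),x\rangle=\xi(x\tau).\tag{2.3}
$$

**Corollary 2.2.1.** *A calculus of classical dimension on $U$ gives an affine structure on $(\mathfrak d_K,\mathfrak g_K)$. The Etingof–Kazhdan quantization of a complex Lie bialgebra has such a calculus if and only if its complex Manin pair has an affine structure.*

*Proof.* This follows from Theorem 2.1.1. For the second statement, note that the existence of an affine structure is the solvability of a system of polynomial equations with complex coefficients. Such a system is solvable over $\mathbb C$ if it is solvable over $K$. $\square$

There are three basic examples. On the tensor square of a space of matrices, $P_1$ and $P_2$ denote the flips of the row indices and of the column indices, so that $P=P_1P_2$.

**Twists.** Here $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$ acts on $\mathfrak g^*$ by the coadjoint action and by translations, and $t=0$ on $V\otimes V$.

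**The linear group.** Here $\mathfrak d=\mathfrak{gl}(N)\oplus\mathfrak{gl}(N)$, with the form $\operatorname{tr}aa'-\operatorname{tr}bb'$, acts on $N\times N$ matrices by $v\mapsto av-vb$. The stabilizer of the unit matrix is $\mathfrak{gl}(N)$, and $t=P_1-P_2$.

**The inhomogeneous linear group.** Here $\mathfrak d=\mathfrak{sl}(N+1)\oplus\mathfrak{gl}(N)$ acts in the same way on $(N+1)\times N$ matrices, with the form for which $t=P_1-P_2$. The stabilizer of a matrix of rank $N$ is $\mathfrak{igl}(N)=\mathfrak{gl}(N)\ltimes\mathbb C^N$.

**Lemma 2.2.2.** *For every affine structure, $t$ vanishes on the symmetric tensors $S^2E$.*

*Proof.* We have $t\in\mathfrak g\otimes\mathfrak d+\mathfrak d\otimes\mathfrak g$, so $t(\tau\otimes\tau)=0$. Since $t$ commutes with $\mathfrak d$, it is enough to show that $\tau\otimes\tau$ generates $S^2E$. A functional on $S^2E$ is a polynomial of degree at most two on $\tau+V$. If it kills the submodule generated by $\tau\otimes\tau$, it vanishes at $\tau$ together with all its derivatives along $\mathfrak d$. The orbit is open, so the polynomial is zero. $\square$

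**Corollary 2.2.3.** *If a calculus has classical dimension, its left-invariant $k$-forms have dimension $\binom nk$ for every $k$.*

*Proof.* Use the lattice in the proof of Theorem 2.1.1. Woronowicz's antisymmetrizer reduces modulo $h$ to the classical one, so its rank is at least $\binom nk$. On the other hand, the exterior algebra satisfies the relations $J^{-1}S^2V\subset\ker(1-\Lambda)$. These reduce modulo $h$ to the classical relations, which gives the opposite inequality. $\square$

## 3. The Linear and the Inhomogeneous Linear Groups as Building Blocks

We now show that the last two examples account for every nonzero eigenvalue of $t$, whatever the Lie algebra. In Section 3.2 we apply this to reductive groups.

### 3.1 Decomposition of a calculus of classical dimension

In Lemma 3.1.1 and Theorem 3.1.2, $K$ may be any algebraically closed field of characteristic zero.

The identity $t|_{S^2V}=0$ is the Jacobi identity of a graded Lie superalgebra $V^*\oplus\mathfrak d\oplus V$. Its irreducible solutions are essentially known: they correspond to Kac's series $A(m,n)$ and $C(n)$ [K], and they appear also in superconformal Chern–Simons theory [ST]. Appendix B gives a direct proof of the form we need.

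**Lemma 3.1.1.** *Let $F$ be a finite-dimensional irreducible $\mathfrak d$-module such that $t$ vanishes on $S^2F$ but not on $F\otimes F$. Let $\bar{\mathfrak s}$ be the semisimple part of the image of $\mathfrak d$ in $\mathfrak{gl}(F)$. Then one of the following holds:*

1. *$F=F_1\otimes F_2$ with $\dim F_1\ge2$ and $\dim F_1\ge\dim F_2$, $\ \bar{\mathfrak s}=\mathfrak{sl}(F_1)\oplus\mathfrak{sl}(F_2)$, and $t=\gamma(P_1-P_2)$ with $\gamma\ne0$;*
2. *$\bar{\mathfrak s}=\mathfrak{sp}(F)$ and $\dim F\ge4$.*

*In both cases $t$ acts as $\bar t+c$, with $\bar t\in S^2\bar{\mathfrak s}$ nondegenerate and $c$ a scalar. One has $c=0$ exactly in case 1 with $\dim F_1=\dim F_2$.*

**Theorem 3.1.2.** *Let $(E,V,\tau)$ be an affine structure on a Manin pair $(\mathfrak d,\mathfrak g)$ over $K$. There are decompositions into $\mathfrak d$-submodules and into ideals,*
$$
E=V_1\oplus\dots\oplus V_k\oplus E',\qquad \mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_k\oplus\mathfrak g',
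$$
*such that $V=V_1\oplus\dots\oplus V_k\oplus V'$ with $V'=V\cap E'$, and such that (2.3) maps $V_i^*$ onto $\mathfrak g_i$. They have the following properties.*

*(a) Either $V_i$ is the space of $N\times N$ matrices, $N\ge2$, and $\mathfrak g_i\cong\mathfrak{gl}(N)$; or $V_i$ is the space of $(N+1)\times N$ matrices, $N\ge1$, and $\mathfrak g_i\cong\mathfrak{igl}(N)$. On $V_i\otimes V_i$ one has $t=\gamma_i(P_1-P_2)$ with $\gamma_i\ne0$.*

*(b) The operator $t$ vanishes on the product of two different summands of $E$, and on the product of any two composition factors of $V'$.*

*(c) The largest semisimple ideal of $\mathfrak d$ is $\bigoplus_i\mathfrak s_i$, where $\mathfrak s_i$ is $\mathfrak{sl}(N)\oplus\mathfrak{sl}(N)$ or $\mathfrak{sl}(N+1)\oplus\mathfrak{sl}(N)$ in the two cases of (a).*

*(d) In the second case of (a), the Manin pair of the inhomogeneous linear group, with rescaled form, is a direct factor of $(\mathfrak d,\mathfrak g)$.*

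*Proof.* Let $V_j$ run over the composition factors of $V$, listed with multiplicity. Let $\mathfrak n_j$ be the kernel of the action of $\mathfrak d$ on $V_j$. The space $S^2V$ has a filtration with quotients $S^2V_i$ and $V_i\otimes V_j$, $i<j$, and $t$ vanishes on all of them by Lemma 2.2.2. Contracting one leg of $t$ with the matrix coefficients of $V_i$ gives the ideal $\mathfrak n_i^\perp$. Therefore
$$
t=0\text{ on }V_i\otimes V_j\iff\mathfrak n_i^\perp\subset\mathfrak n_j ,\tag{3.1}
$$
and this holds whenever $i\ne j$. Number the factors so that $t\ne0$ on $V_i\otimes V_i$ exactly for $i\le k$. Lemma 3.1.1 applies to these $k$ factors.

*The semisimple ideals.* For $i\le k$, let $\pi_i:\mathfrak d\to\bar{\mathfrak s}_i$ be the projection on the semisimple part of the image in $\mathfrak{gl}(V_i)$. Put $\mathfrak s_i=(\ker\pi_i)^\perp$. This ideal has the dimension of $\bar{\mathfrak s}_i$. Since $(\pi_i\otimes\pi_i)t$ is nondegenerate, $\pi_i$ maps it onto $\bar{\mathfrak s}_i$. So $\mathfrak s_i\cong\bar{\mathfrak s}_i$ is a semisimple ideal of $\mathfrak d$. It lies in $\mathfrak n_i^\perp$, and by (3.1) it acts as zero on all the other composition factors.

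We obtain an orthogonal sum of ideals $\mathfrak d=\mathfrak s\oplus\mathfrak e$, where $\mathfrak s=\bigoplus\mathfrak s_i$ and $\mathfrak e$ is its centralizer. The decomposition of $E$ into $\mathfrak s$-isotypic components is $\mathfrak d$-stable, and reads
$$
E=V_1\oplus\dots\oplus V_k\oplus E',\qquad E'=E^{\mathfrak s}.
$$
Part (b) now follows from Lemma 2.2.2 and the choice of $k$.

*The central elements.* By Schur's lemma, $\mathfrak e$ acts on $V_i$ by a character. Write it as $\langle z_i,\cdot\,\rangle$ with $z_i\in\mathfrak e$. The element $z_i$ is orthogonal to $[\mathfrak e,\mathfrak e]$, so it is central. We have
$$
\mathfrak d_i\equiv\mathfrak n_i^\perp=\mathfrak s_i\oplus Kz_i .
$$
By (b), $\mathfrak d_i$ acts as zero on all summands of $E$ other than $V_i$. The scalar $c$ of Lemma 3.1.1 is $\langle z_i,z_i\rangle$.

Write $\tau=\sum\tau_i+\tau'$. The orbit is open, so $\mathfrak d\tau_i=V_i$. Put $\mathfrak g_i=\mu(V_i^*)$ and $\mathfrak g'=\mu(V'^*)$. These are ideals with direct sum $\mathfrak g$. By (2.3), $\mathfrak g_i\subset\mathfrak n_i^\perp$. Thus $\mathfrak g_i$ has dimension $\dim V_i$ and lies in the stabilizer of $\tau_i$ in $\mathfrak d_i$.

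When $V_i$ is a space of matrices, $\tau_i$ has maximal rank. Otherwise it would have both a kernel and a cokernel. All the matrices $a\tau_i-\tau_ib$ map its kernel into its image, so they could not fill $V_i$.

*The case $c\ne0$.* Now $\mathfrak d_i$ is nondegenerate, so $\mathfrak d=\mathfrak d_i\oplus\mathfrak n_i$. The first ideal acts only on $V_i$, and the second acts only on the other summands. Hence
$$
\mathfrak g=(\mathfrak g\cap\mathfrak d_i)\oplus(\mathfrak g\cap\mathfrak n_i),
$$
and the two terms are Lagrangian in $\mathfrak d_i$ and $\mathfrak n_i$. The first is the stabilizer of $\tau_i$, which has codimension $\dim V_i$. Therefore
$$
\dim\mathfrak d_i=2\dim V_i .
$$
For $\mathfrak{sp}(2m)$ this reads $2m^2+m+1=4m$, which has no solution $m\ge2$. For $M\times N$ matrices it reads $M^2+N^2-1=2MN$, so $M=N+1$. We have recovered the example of the inhomogeneous linear group, and $\mathfrak g_i=\mathfrak g\cap\mathfrak d_i\cong\mathfrak{igl}(N)$. This proves (d).

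*The case $c=0$.* Here $V_i$ consists of $N\times N$ matrices, $\tau_i$ is invertible, and $z_i$ acts as zero. The stabilizer of $\tau_i$ in $\mathfrak d_i$ is the sum of a diagonal $\mathfrak{sl}(N)$ and $Kz_i$. It contains $\mathfrak g_i$, which has dimension $N^2$. So $z_i\ne0$ and $\mathfrak g_i\cong\mathfrak{gl}(N)$. This completes (a).

*There are no other simple ideals.* Suppose $\mathfrak e$ contains a simple ideal $\mathfrak s'$ of $\mathfrak d$. The form is nondegenerate on $\mathfrak s'$, since $\mathfrak d$ is the orthogonal sum of $\mathfrak s'$ and its centralizer. If $\mathfrak s'$ acted nontrivially on a composition factor $V_j$ of $V'$, then $\mathfrak n_j$ would centralize $\mathfrak s'$. We would get $\mathfrak s'\subset\mathfrak n_j^\perp\subset\mathfrak n_j$, which is absurd. So $\mathfrak s'$ acts as zero on $E$, and lies in the isotropic subalgebra $\mathfrak g$. This contradiction proves (c). $\square$

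Let $\hat R_N(q)$ be the Hecke matrix of $GL_q(N)$. It is diagonalizable, with eigenvalues $q$ and $-q^{-1}$ of multiplicities $\binom{N+1}2$ and $\binom N2$.

**Theorem 3.1.3.** *Let $U$ be any quantum group with a calculus of classical dimension. Then $\mathfrak g_K$ and the space $V$ of left-invariant 1-forms decompose as in Theorem 3.1.2, and the braiding has the following form.*

1. *On a block of $M\times N$ matrices, where $M=N$ or $M=N+1$, it is conjugate to $\hat R_M(q_i)\otimes\hat R_N(q_i)^{-1}$, with $q_i$ not a root of unity.*
2. *On the product of two different summands, $\Lambda^2=1$.*
3. *On $V'\otimes V'$, $\Lambda^2$ is unipotent.*

*In particular $\Lambda$ has an eigenvalue different from $\pm1$ only if $\mathfrak{gl}(N)$, $N\ge2$, or $\mathfrak{igl}(N)$, $N\ge1$, is a direct summand of $\mathfrak g_K$.*

*Proof.* Apply Theorem 3.1.2 to the affine structure of Corollary 2.2.1, and use (2.1). The operator $J$ preserves tensor products of $\mathfrak d$-submodules, and $\Lambda^2=J^{-1}e^{-ht}J$. This gives statements 2 and 3.

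The number $2\gamma_i$ is, up to sign, an eigenvalue of $t$ on a lattice. So $q_i=e^{-h\gamma_i/2}$ is defined, and it is not a root of unity. On $V_i\otimes V_i$ we have
$$
Pe^{-ht/2}=\big(P_1q_i^{P_1}\big)\big(P_2q_i^{P_2}\big)^{-1},
$$
and each operator in parentheses is conjugate to a Hecke matrix. $\square$

**Note 3.1.1.** If $\mathfrak g$ is abelian there are no matrix blocks. An affine structure is then an affine action of $\mathfrak g^*$ with an open orbit and zero stabilizer, that is, a pre-Lie product on $\mathfrak g^*$; compare [MT]. A list of all remainders would thus contain a list of all pre-Lie algebras. Also, $\Lambda^2$ need not be $1$ on the remainder. This is seen by taking the example of the linear group with coefficients in $\mathbb C[x]/(x^2)$.

### 3.2 Reductive groups

Let $\mathfrak g=\mathfrak l\oplus\mathfrak z$ be a complex reductive Lie algebra, with centre $\mathfrak z$ and simple factors $\mathfrak l_\alpha$, and with any Lie bialgebra structure. The annihilator $\mathfrak a\subset\mathfrak g^*$ of $\mathfrak l=[\mathfrak g,\mathfrak g]$ is a Lie subalgebra, of the same dimension as $\mathfrak z$. It is abelian if $\delta$ is a coboundary.

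We first describe the Manin pair. As an $\mathfrak l$-module, $\mathfrak d$ is an orthogonal sum
$$
\mathfrak d=\bigoplus_\alpha\mathfrak d_\alpha\oplus\mathfrak d^{\mathfrak l},\tag{3.2}
$$
where $\mathfrak d_\alpha$ consists of two copies of $\mathfrak l_\alpha$. Different $\mathfrak d_\alpha$ commute, because $\mathfrak l_\alpha\otimes\mathfrak l_\beta$ does not occur in $\mathfrak d$. An element of $\mathfrak d^{\mathfrak l}$ acts on the two-dimensional multiplicity space of $\mathfrak d_\alpha$ by a skew operator that kills an isotropic vector. Such an operator is zero. So (3.2) is a sum of ideals.

The last ideal is $\mathfrak l^\perp/\mathfrak l=\mathfrak a\ltimes\mathfrak z$. In $\mathfrak d_\alpha$, choose an $\mathfrak l$-stable Lagrangian complement to $\mathfrak l_\alpha$. Its bracket takes values in $\mathfrak l_\alpha$ and is a multiple of the Cartan 3-form. Hence $\mathfrak d_\alpha$ is either $\mathfrak l_\alpha\ltimes\mathfrak l_\alpha^*$ or $\mathfrak l_\alpha\oplus\mathfrak l_\alpha$. In the second case we call $\mathfrak l_\alpha$ *$q$-deformed*. Let $k$ be the number of such factors.

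**Theorem 3.2.1.** *The Etingof–Kazhdan quantization of $\mathfrak g$ has a calculus of classical dimension if and only if*

1. *every $q$-deformed factor is of type $A$, and*
2. *$\mathfrak a$ acts with an open orbit and zero stabilizer on some product $\mathbb C^k\times X$, by $k$ characters on $\mathbb C^k$ and affinely on the affine space $X$.*

*When $\mathfrak a$ is abelian, condition 2 means $k\le\dim\mathfrak z$.*

*Proof.* We use Corollary 2.2.1. Suppose an affine structure exists. Since $\mathfrak g$ is reductive, all the blocks of Theorem 3.1.2 are square. By part (c) of that theorem, the $\mathfrak s_i$ are the ideals $\mathfrak d_\alpha$ of the $q$-deformed factors. This gives condition 1. Taking $\mathfrak l$-invariants in $\mathfrak d/\mathfrak g\cong V$ gives $\mathfrak a\cong V^{\mathfrak l}$. Moreover $E^{\mathfrak l}=\bigoplus_i\mathbb C\tau_i\oplus E'^{\,\mathfrak l}$ as an $\mathfrak a$-module. This gives condition 2.

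Conversely, assume 1 and 2. Replace the $i$-th coordinate line of $\mathbb C^k$ by the space of $N_i\times N_i$ matrices, in which it sits as the scalar matrices. On this space $\mathfrak{sl}(N_i)\oplus\mathfrak{sl}(N_i)$ acts as usual, and $\mathfrak a$ acts by the $i$-th character. For each remaining simple factor add the affine space $\mathfrak l_\alpha^*$, and let $\mathfrak z$ act as zero. The product has dimension $n$, the base point is fixed by $\mathfrak g$, and its orbit is open.

If $\mathfrak a$ is abelian and $k\le\dim\mathfrak z$, use $k$ coordinates of $\mathfrak a$ as characters and let the others act by translations. $\square$

**Note 3.2.1.** The necessity of the conditions holds, over $K$, for every $U$ with $\mathfrak g_K$ reductive. For example, a deformation of $SU(3)\times SU(2)\times U(1)$ with twelve 1-forms can have at most one $q$-deformed factor. In the other direction, every complex Lie bialgebra structure on $\mathfrak{gl}(N)$ satisfies the conditions.

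## 4. Semisimple and Inhomogeneous Quantum Groups

In this chapter $\mathfrak g_0$ is either semisimple or *irreducible inhomogeneous*. The latter means $\mathfrak g_0=\mathfrak l\ltimes\mathfrak p$, where $\mathfrak p=\mathbb C^N$ is abelian and $\mathfrak l\ne0$ is an irreducible subalgebra of $\mathfrak{gl}(N)$. Such an $\mathfrak l$ is its semisimple part $\mathfrak l'$, possibly extended by the dilatation. Examples are $\mathfrak{iso}(N)$ for $N\ge3$, $\mathfrak{isp}(N)$ and $\mathfrak{isl}(N)$, with or without the dilatation.

We will use that every nonzero ideal of $\mathfrak l\ltimes\mathfrak p$ contains $\mathfrak p$, that $\mathfrak p$ is its own centralizer, and that the centre is zero.

### 4.1 Twists

We call $U$ a *twist* if it is obtained from the enveloping algebra of a Lie algebra over $\mathcal O$ by a Drinfeld twist equal to $1$ modulo $h$.

**Theorem 4.1.1.** *Let $\mathfrak g_0$ be semisimple, or irreducible inhomogeneous and different from $\mathfrak{igl}(N)$. A quantum group with classical limit $U(\mathfrak g_0)$ has a calculus of classical dimension if and only if it is a twist.*

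*If $\mathfrak g_0=\mathfrak{igl}(N)$ and such a calculus exists, then either $U$ is a twist, or $(\mathfrak d_K,\mathfrak g_K)$ is the Manin pair of the inhomogeneous linear group of Section 2.2, with rescaled form.*

We need two lemmas.

**Lemma 4.1.2.** *Let $\mathfrak g_0$ be semisimple or irreducible inhomogeneous. Then $\mathfrak g_K$ is semisimple or isomorphic to $\mathfrak g_0\otimes K$. If the Lie bialgebra $\mathfrak g_K$ is triangular, then $U$ is a twist.*

*Proof.* If $\mathfrak g_0$ is semisimple, so is $\mathfrak g_K$. Otherwise, by Whitehead's lemmas, $\mathfrak l'$ lifts to $\mathfrak g$, and $\mathfrak g\cong\mathfrak g_0[[h]]$ as an $\mathfrak l'$-module.

If $\mathfrak l=\mathfrak l'$, the radical of $\mathfrak g_K$ is either zero or a complement to $\mathfrak l_K$ isomorphic to $\mathfrak p_K$. In the second case it is irreducible and solvable, hence abelian. If $\mathfrak l$ contains the dilatation, lift it to an $\mathfrak l'$-invariant element $H$. Then $\mathrm{ad}\,H$ kills $\mathfrak l'_K\oplus KH$ and acts on the irreducible quotient by a nonzero scalar. The eigenspace of that scalar is an abelian ideal isomorphic to $\mathfrak p_K$. This proves the first statement.

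Next we show that every invariant in $\wedge^2\mathfrak g_0$ lifts to an invariant in $\wedge^2\mathfrak g$. There are none if $\mathfrak g_0$ is semisimple or contains the dilatation. Let $\mathfrak l$ be semisimple. Then $\wedge^2\mathfrak l$ has no $\mathfrak l$-invariants. The space $\mathfrak l\otimes\mathfrak p$ has one only when $\mathfrak p$ is the adjoint module, and that element is not $\mathfrak p$-invariant. So the invariants are $(\wedge^2\mathfrak p)^{\mathfrak l}$.

If this space is nonzero, $\mathfrak p$ is symplectic. It is then a whole isotypic component of $\mathfrak g_0$ and has no nonzero invariant symmetric form. So $\mathfrak g_K$ is not semisimple, $\mathfrak p[[h]]$ is an abelian ideal of $\mathfrak g$, and the invariant lifts.

Now let $\mathfrak g_K$ be triangular. The linear equation $\partial r=\delta$ has a solution over $\mathbb C((h))$. If it has a pole, its leading coefficient is an invariant, and subtracting a lift lowers the order of the pole. So we may take $r\in\wedge^2\mathfrak g$. Two solutions differ by an invariant and have the same Schouten bracket, hence $[\![r,r]\!]=0$.

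Thus $\mathfrak d=\mathfrak g\oplus\mathfrak m$ over $\mathcal O$, with $\mathfrak m$ a Lagrangian ideal. The projection $\mathfrak d\to\mathfrak g$ kills $t$, so it sends $\Phi$ to $1$ and $J$ to a Drinfeld twist $\bar J$. The composite $U\to D\to U(\mathfrak g)^{\bar J}$ is a map of Hopf algebras. It is an isomorphism modulo $h$, hence an isomorphism. $\square$

**Lemma 4.1.3.** *Let $(\mathfrak d,\mathfrak g)$ be a Manin pair over $K$ with an affine structure, and let $\mathfrak g$ be semisimple or irreducible inhomogeneous. Unless the pair is that of the inhomogeneous linear group, $\mathfrak g$ has a complement in $\mathfrak d$ that is a Lagrangian ideal.*

*Proof.* Write $\mathfrak g=\mathfrak l\ltimes\mathfrak p$, with $\mathfrak p=0$ in the semisimple case. We identify $V^*$ with $\mathfrak g$ by (2.3). Every $\mathfrak d$-submodule of $V^*$ is then an ideal of $\mathfrak g$.

*First case: $\mathfrak l$ is semisimple.* Let $\mathfrak r\supset\mathfrak l$ be a Levi subalgebra of $\mathfrak d$. It fixes a vector of $E$ outside $V$. Since $V^{\mathfrak l}=0$, that vector is a multiple of $\tau$. Hence $\mathfrak r\subset\mathfrak g$, and so $\mathfrak r=\mathfrak l$.

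We get $\mathfrak d=\mathfrak l\ltimes\mathfrak n$, with $\mathfrak n$ the radical, and $\mathfrak g\cap\mathfrak n=\mathfrak p$. The $\mathfrak l$-module $\mathfrak d\cong\mathfrak g\oplus\mathfrak g^*$ has no invariants. Therefore $\mathfrak n=[\mathfrak l,\mathfrak n]$, and $\mathfrak n$ acts nilpotently on every finite-dimensional $\mathfrak d$-module.

An ideal of $\mathfrak d$ that meets $\mathfrak l$ trivially lies in $\mathfrak n$. The ideal $\mathfrak i=\mathfrak n^\perp$ meets $\mathfrak g$ trivially, because $\mathfrak g+\mathfrak n=\mathfrak d$. So $\mathfrak i\subset\mathfrak n$. If $\mathfrak p=0$, dimensions give $\mathfrak i=\mathfrak n$, and this is the required ideal.

Let $\mathfrak p\ne0$. The $\mathfrak n$-invariants of $V^*$ form a nonzero ideal of $\mathfrak g$ that commutes with $\mathfrak p$, so they equal $\mathfrak p$. The submodule $\{\xi\in V^*:\mathfrak n\xi\subset\mathfrak p\}$ is strictly larger than $\mathfrak p$. It is killed by $[\mathfrak n,\mathfrak n]$, but not by $\mathfrak p$. As $\mathfrak p$ is irreducible, it follows that $\mathfrak g\cap[\mathfrak n,\mathfrak n]=0$. Taking orthogonal spaces,
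$$
\mathfrak d=\mathfrak g+\mathfrak c,\qquad \mathfrak c\equiv[\mathfrak n,\mathfrak n]^\perp=\{x\in\mathfrak d:[x,\mathfrak n]\subset\mathfrak i\}.
$$
The ideal $\mathfrak c$ meets $\mathfrak l$ trivially, since $\mathfrak l$ acts faithfully on $\mathfrak p\subset\mathfrak n/\mathfrak i$. So $\mathfrak c\subset\mathfrak n$ and $\mathfrak n=\mathfrak p+\mathfrak c$. This gives $[\mathfrak n,\mathfrak n]\subset\mathfrak i$.

The space $(\mathfrak l\oplus\mathfrak i)^\perp\subset\mathfrak n$ is nondegenerate, and $\mathfrak p$ is Lagrangian in it. Choose there an $\mathfrak l$-stable Lagrangian complement $\mathfrak p'$. Then $\mathfrak p'\oplus\mathfrak i$ is a Lagrangian ideal complementary to $\mathfrak g$.

*Second case: $\mathfrak l$ contains the dilatation $H$.* The Lie algebra $\mathfrak g$ is indecomposable and not reductive. By Theorem 3.1.2, either the pair is that of the inhomogeneous linear group, or $V=V'$. Assume the latter.

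Let $\mathfrak n$ now be the ideal that acts as zero on all composition factors of $V$. Then $\mathfrak d/\mathfrak n$ is reductive. By (3.1) we have $\mathfrak n^\perp\subset\mathfrak n$, so $\dim\mathfrak n\ge n$. The ideal $\mathfrak g\cap\mathfrak n$ acts nilpotently on $\mathfrak g$, so it lies in $\mathfrak p$. It is not zero, for otherwise $\mathfrak g\cong\mathfrak d/\mathfrak n$ would be reductive. Hence $\mathfrak g\cap\mathfrak n=\mathfrak p$. As before, the $\mathfrak n$-invariants of $V^*$ equal $\mathfrak p$, so $\mathfrak p\subset V^*$ is $\mathfrak d$-stable.

On $V^*$ the element $H$ has weight $1$ on $\mathfrak p$ and weight $0$ on $\mathfrak l$. An element of $\mathfrak d$ of generalized weight $-1$ lowers these weights and preserves $\mathfrak p$, so it acts as zero.

Let $\mathfrak m$ be the kernel of the action of $\mathfrak d$ on $V$. Its intersection with $\mathfrak g$ is the centre of $\mathfrak g$, which is zero. So $\mathfrak m$ embeds in $\mathfrak d/\mathfrak g=\mathfrak g^*$. The image contains the weight space $\mathfrak p^*$, which generates $\mathfrak g^*$ as a $\mathfrak g$-module. Therefore $\mathfrak d=\mathfrak g\oplus\mathfrak m$.

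The ideal $\mathfrak m$ acts faithfully on $\tau+V$ by translations, so it is abelian. Also $\mathfrak m=[\mathfrak g,\mathfrak m]$, because $\mathfrak g$ has no centre. Hence $\langle\mathfrak m,\mathfrak m\rangle=\langle\mathfrak g,[\mathfrak m,\mathfrak m]\rangle=0$. $\square$

*Proof of Theorem 4.1.1.* A twist carries the twisted classical calculus, whose quantum Lie algebra reduces to $\mathfrak g_0$ modulo $h$ [MO, ADMW].

Conversely, suppose $U$ has a calculus of classical dimension. By Corollary 2.2.1 and Lemma 4.1.2, Lemma 4.1.3 applies to $(\mathfrak d_K,\mathfrak g_K)$. The exceptional pair can occur only for $\mathfrak g_0=\mathfrak{igl}(N)$. In every other case $\mathfrak g_K$ is triangular, and $U$ is a twist by Lemma 4.1.2. $\square$

**Note 4.1.1.** For simple groups with their standard Poisson structure, the obstruction is already visible at first order in $h$ [BM]. For the inhomogeneous groups, the theorem shows that the restriction to twists met in [A, Chapter 4] does not depend on the family of deformations or on the construction used there.

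### 4.2 The quantum Poincaré groups

We now take $\mathfrak g_0=\mathfrak{iso}(4)$, the complexified Poincaré algebra, and allow calculi of any finite dimension.

**Theorem 4.2.1.** *If a quantum Poincaré group is not a twist, each of its quantum Lie algebras has dimension at least $15$. The value $15$ is attained on the Etingof–Kazhdan quantization of every non-triangular complex Lie bialgebra structure on $\mathfrak{iso}(4)$.*

*Proof.* By Lemma 4.1.2, $\mathfrak g_K$ is $\mathfrak{so}(5)$ or $\mathfrak{iso}(4)$, and it is not triangular. In both cases every Lie bialgebra structure is a coboundary, and the invariants in the third exterior power form a line. For $\mathfrak{iso}(4)$ this is a theorem of Zakrzewski [Z]. By Section 1.2 there is thus, in each case, only one non-triangular Manin pair, up to rescaling the form. Let $E$ and $\tau$ be as in Theorem 2.1.1(a).

For $\mathfrak{so}(5)$ the double is $\mathfrak{so}(5)\oplus\mathfrak{so}(5)$. The vector $\tau$ is fixed by the diagonal but not by the whole double. So $V$ contains $F\otimes F^*$ for some nontrivial irreducible module $F$, and $\dim V\ge16$.

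For $\mathfrak{iso}(4)$ put $\mathfrak r=\mathfrak{so}(5)$, $\mathfrak l=\mathfrak{so}(4)$ and $\mathfrak n=\mathfrak r^*$, and let $\mathfrak p\subset\mathfrak n$ be the annihilator of $\mathfrak l$. The pair is $(\mathfrak r\ltimes\mathfrak n,\ \mathfrak l\ltimes\mathfrak p)$. Indeed, in this pair the $(-1)$-eigenspace of the involution that defines $\mathfrak l$ is a stable Lagrangian complement with nonzero bracket.

We may replace $E$ by the submodule generated by $\tau$. The abelian ideal $\mathfrak n$ acts nilpotently and does not kill $\tau$. So both $\mathfrak r$-modules
$$
E_0=E/\mathfrak nE,\qquad E_1=\mathfrak nE/\mathfrak n^2E
$$
are nonzero. Recall that the irreducible $\mathfrak r$-modules of dimension less than $10$ have dimension $1$, $4$ or $5$.

The module $E_1$ is generated by the image of $\mathfrak n\tau\cong\mathfrak n/\mathfrak p\cong\mathfrak l^*$. It therefore contains a three-dimensional irreducible $\mathfrak l$-module. None of the three small modules does, so $\dim E_1\ge10$.

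The module $E_0$ is generated by the image of $\tau$ and has a trivial quotient. If it were trivial, $E_1$ would be a quotient of the irreducible $\mathfrak r$-module $\mathfrak n$ in which $\mathfrak p$ maps to zero. This is impossible. So $E_0$ also has a nontrivial summand with an $\mathfrak l$-fixed vector, and $\dim E_0\ge1+5$. Hence $\dim V=\dim E-1\ge15$.

For the last statement, take
$$
E=\mathbb C\oplus\mathbb C^5\oplus\wedge^3\mathbb C^5 ,
$$
where $\mathfrak n=\wedge^2\mathbb C^5$ maps the second summand to the third by exterior multiplication. Let $v_5$ be the fifth basis vector of $\mathbb C^5$. The stabilizer of $\tau=1+v_5$ is $\mathfrak l\ltimes\mathfrak p$. Theorem 2.1.1(b) gives a quantum Lie algebra of dimension at most $15$, and the argument above shows that the dimension is exactly $15$. $\square$

For the $\kappa$-Poincaré group a calculus of this dimension was constructed in [KMS]. The theorem shows that no deformation other than a twist has a smaller one.

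### 4.3 Table

| Classical Lie algebra | Quantizations with a calculus of classical dimension |
|---|---|
| semisimple | exactly the twists |
| $\mathfrak{gl}(N)$ | includes the quantization of every complex Lie bialgebra structure |
| reductive | criterion of Theorem 3.2.1 |
| $\mathfrak{igl}(N)$ | the twists; any other has double $\mathfrak{sl}(N+1)\oplus\mathfrak{gl}(N)$ over $K$ |
| any other irreducible $\mathfrak l\ltimes\mathbb C^N$ | exactly the twists |
| arbitrary | $\Lambda^2$ is unipotent away from the $\mathfrak{gl}$ and $\mathfrak{igl}$ summands of $\mathfrak g_K$ |

## Appendix

### A. Invariant vectors

We prove Lemma 1.2.1, using the formulae of [EK1, Sections 2.4 and 4.1].

Let $M_+$ and $M_-$ be the $\mathfrak d$-modules induced from the trivial modules of $\mathfrak g$ and $\mathfrak g^*$. Denote their generators by $1_\pm$, their coproducts by $i_\pm$ and their counits by $\varepsilon_\pm$. A module $Y$ is identified with $\mathrm{Hom}(M_+\otimes M_-,Y)$ by evaluation at $1_+\otimes1_-$. We omit associators and write $\beta$ for the braiding. The elements of $U$ are the operators
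$$
v\mapsto v\circ(1\otimes x)\circ(i_+\otimes1),\qquad x\in\mathrm{Hom}(M_+\otimes M_-,M_-),
$$
and
$$
J(v\otimes v')=(v\otimes v')\circ(1\otimes\beta\otimes1)\circ(i_+\otimes i_-).
$$

The vector $1_+\in M_+$ corresponds to $v=1\otimes\varepsilon_-$. Since $\varepsilon_-\circ x$ is a multiple of $\varepsilon_+\otimes\varepsilon_-$, the first formula shows that $U$ acts on $1_+$ by scalars. Applying $\varepsilon_+$ shows that these scalars are given by the counit. The second formula gives $J(v\otimes v)=i_+\otimes\varepsilon_-$, so $J$ fixes $1_+\otimes1_+$. Every $\mathfrak g$-invariant vector is the image of $1_+$ under a module map. This proves the claims about $\mathfrak g$-invariant vectors.

Conversely, the closed left ideal of $D$ generated by $U\cap\ker\varepsilon$ lies in the annihilator $D\mathfrak g$ of $1_+$. The two ideals agree modulo $h$, and $D/D\mathfrak g=M_+$ has no torsion. So they coincide, and every $U$-invariant vector is $\mathfrak g$-invariant. $\square$

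### B. Irreducible modules

We prove Lemma 3.1.1. The image of $\mathfrak d$ in $\mathfrak{gl}(F)$ is $\bar{\mathfrak s}$, possibly extended by the scalars. By invariance, $t$ acts on $F\otimes F$ as
$$
\sum_{a=1}^mc_a\Omega_a+c ,
$$
where the $c_a$ are nonzero and the $\Omega_a$ are the Casimir tensors of some of the simple ideals of $\bar{\mathfrak s}$. Write $F=F_0\otimes F_1\otimes\dots\otimes F_m$, where $F_0$ belongs to the remaining simple ideals.

Let $\lambda_a$ be the highest weight of $F_a$. On the Cartan square of $F_a$, the operator $\Omega_a$ has the eigenvalue $\omega_a=(\lambda_a,\lambda_a)>0$. On every other component of $F_a\otimes F_a$ its eigenvalue is smaller. Since $t$ vanishes on the product of the Cartan squares,
$$
t=\sum_{a=1}^mc_a(\Omega_a-\omega_a).
$$
In particular $m\ge1$. In the tests below, the factors that are not mentioned are taken in their Cartan squares.

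Testing on $S^2F_a$ shows that $\Omega_a=\omega_a$ on $S^2F_a$. Let $v$ and $u$ be highest and lowest weight vectors of $F_a$, with weights $\lambda_a$ and $-\lambda_a^*$. In the symmetric square,
$$
\Omega_a(v\cdot u)=-(\lambda_a,\lambda_a^*)\,v\cdot u+\sum_{\alpha>0}(e_{-\alpha}v)\cdot(e_\alpha u).
$$
The sum contains $v\cdot u$ only if $\lambda_a+\lambda_a^*$ is a root. Since $-(\lambda_a,\lambda_a^*)<\omega_a$, it must be one. A dominant root is a fundamental weight, except for the highest roots of types $A$ and $C$. So $F_a$ is the defining module of $\mathfrak{sl}(F_a)$ or of $\mathfrak{sp}(F_a)$.

Let $\nu_a$ be any eigenvalue of $c_a(\Omega_a-\omega_a)$ on $\wedge^2F_a$. It is nonzero. Testing on $\wedge^2F_0\otimes\wedge^2F_1$ shows that $\dim F_0=1$, which gives the nondegeneracy of $\bar t$. Testing on $\wedge^2F_a\otimes\wedge^2F_b$ gives $\nu_a+\nu_b=0$ for $a\ne b$. Hence $m\le2$.

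If $m=1$, we are in case 1 with $\dim F_2=1$, or in case 2, and $c=-c_1\omega_1\ne0$.

If $m=2$, each $\Omega_a$ has a single eigenvalue on $\wedge^2F_a$. This excludes $\mathfrak{sp}(F_a)$ with $\dim F_a\ge4$. With the trace form, $\Omega_a=P_a-1/\dim F_a$ and $\nu_a=-2c_a$. So
$$
t=c_1(P_1-P_2),\qquad c=c_1\Big(\frac1{\dim F_1}-\frac1{\dim F_2}\Big).\qquad\square
$$
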